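\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact anomalous roughening exponents of Hele--Shaw flows with columnar disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The roughening of an oil--air front forced through a Hele--Shaw cell with random tracks is derived from Darcy's law and the Young--Laplace condition, with no linearization or closure. For single--valued fronts and uniform permeability, matching upper and lower bounds give the exponents $\beta=\beta^{\ast}=\alpha_{loc}=1/2$ and the multiscaling spectrum $\alpha_q=1/q$. They hold at any capillary contrast if the cell is wide and the velocity $v$ is small, and the saturation time scales as $v^{-2}$. The anomaly is carried by jumps of the front, which are shown to form at the track edges. The velocity above which they are absent from the saturated front is found in closed form, and is close to the measured threshold of the anomaly.
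\end{abstract}

\maketitle

A front that advances through a disordered medium becomes rough, and its fluctuations often obey power laws. Deriving the exponents from the equations of motion is especially hard for fluid fronts, whose dynamics is both nonlinear and nonlocal.

Roughness is measured by the global {\it rms} width $W\sim t^{\beta}$ of the height $h(x,t)$, and by the correlations $G_q(l,t)=\langle|h(x+l,t)-h(x,t)|^q\rangle^{1/q}$. Brackets denote the average over $x$ in a system of size $L$. In Family--Vicsek scaling \cite{FV}, $W$ saturates at a value $L^{\alpha}$ after a time $L^z$, and $G_2(l)$ stops growing after a time $l^z$. In anomalous scaling \cite{LRC} the short scales keep growing, $G_2\sim l^{\alpha_{loc}}t^{\beta^{\ast}}$ with $\beta^{\ast}=\beta-\alpha_{loc}/z>0$. The anomaly is called intrinsic if $\alpha_{loc}<1$. There is multiscaling if the exponent in $G_q\sim l^{\alpha_q}$ depends on $q$.

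Soriano {\it et al.} \cite{S02} discovered both effects in a Hele--Shaw cell patterned with copper tracks parallel to the flow. They reported $\beta\simeq\alpha_{loc}\simeq0.5$, $\beta^{\ast}\simeq0.25$, $\alpha\simeq1$ and $z\simeq2$, and saw the anomaly vanish at large velocity or gap. They described the data with a diffusion equation into which a $t^{-1/2}$ forcing and sharp steps were inserted. Later experiments \cite{S03} and phase--field simulations \cite{Pradas} found exponents that drift with the capillary contrast, and reach $\beta^{\ast}\simeq\beta\simeq0.5$ only when it is very strong. Pradas {\it et al.} \cite{Pradas} connected the diffusion equation to Darcy's law, but assumed the columnar shape and the $t^{-1/2}$ law. Other analyses treat small deformations \cite{Dube,Paune,Diaz,Chub} or a single defect \cite{Lavi}. Exact anomalous exponents due to jumps have been obtained for local elastic models \cite{Bernard24,Bernard26}. To our knowledge, none have been derived for the nonlinear hydrodynamic problem.

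In this Letter we give such a derivation. We show that the behavior seen so far only at very strong contrast is the asymptotic behavior at every contrast, and we locate the limits of the anomalous region. The mechanism is the following. In--plane tension can resist only a bounded force on any stretch of the front. Where the tracks pull harder, the oil pressure must vary along the front. The resulting flow would dissipate more energy than is available unless it runs through long channels, and the walls of these channels must lie on the track edges.

We use the standard macroscopic model \cite{Pradas,Chub}. Oil of viscosity $\mu$ fills the region $y<h(x,t)$ of a cell of gap $b$, periodic in $x$. It moves with velocity $-K\nabla p$, where the mobility $K=b^2/12\mu$ is taken uniform, and is injected far upstream at velocity $v\geq0$. The cell is divided into unit tracks of width $a$, a fraction $\rho$ of which carry copper of thickness $d$. Copper raises the capillary pressure $P(x)$ by $\Delta P=2\sigma d/[b(b-d)]$, where $\sigma$ is the surface tension. The in--plane tension is $\gamma=\pi\sigma/4$ \cite{Park}.

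We choose units with $K=\Delta P=a=1$, and shift the pressure so that $P=1$ on copper and $P=0$ on bare tracks. Let $\Pi=-p$. In the frame moving at velocity $v$ the oil has a bounded velocity potential $\phi=\Pi-vy$, and
\begin{equation}\label{HS}
\nabla^2\phi=0\ \ \mbox{in the oil},\qquad
u_n=\partial_n\phi,\quad \Pi=P+\gamma\kappa\ \ \mbox{on the front}.
\end{equation}
Here $u_n$ is the normal velocity of the front and $\kappa=d\theta/d\tau$ its curvature, with $\theta$ the tangent angle and $\tau$ the arc length. In terms of $s=\sin\theta$ we have $\kappa=s'$, where primes denote $\partial_x$. The front starts at $h=0$, so that $\langle h\rangle=0$ and $W^2=\langle h^2\rangle$.

We consider solutions that have a continuous tangent, bounded curvature and no overhangs, and are smooth within each track. On a copper edge the front may contain a segment parallel to $y$, which we call a {\it cliff}. There the meniscus is pinned on the step: $u_n=\kappa=0$, and $P$ may take any value in $[0,1]$. Cliffs are allowed, but not assumed. Our results hold for as long as the solution stays in this class. The absence of overhangs is the usual premise of a description by $h(x,t)$, and we do not prove it.

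Only one property of the disorder is needed. We call a block $\Lambda$ of $\lambda$ consecutive tracks {\it active}, with margin $\delta>0$, if it contains two intervals $I_\pm$ such that, for some constant $P_0$,
\begin{equation}\label{active}
\pm\int_{I_\pm}(P-P_0)\,dx\geq2\gamma+\delta .
\end{equation}
We suppose that disjoint active blocks, with given $\lambda$ and $\delta$, cover a fraction at least $\nu>0$ of the cell. Independent random tracks have this property at every contrast. Indeed, $n>4\gamma$ bare tracks followed by $n$ copper tracks form an active block, with $P_0=1/2$. If the cell is cut into blocks of $2n$ tracks, the fraction of this type tends to $[\rho(1-\rho)]^n$ as $L\to\infty$.

Our main result is expressed through the length
\begin{equation}
H(t)=\min\,(t^{1/2},\,1/v),
\end{equation}
which in physical units is the smaller of $(K\Delta P\,t)^{1/2}$ and $K\Delta P/v$. Fix any $\epsilon>0$. There are positive constants $c$, $C$, $H_0$ and $l_0$ such that, whenever $H\geq H_0$,
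\begin{gather}
cH\leq W\leq\sqrt2\,H, \label{W}\\
c\,l^{1/q}H\leq G_q(l,t)\leq C\,L^{1-1/q}\,l^{1/q}H
\qquad(q\geq1,\ l<l_0). \label{G}
\end{gather}
The lower bound in (\ref{G}) may fail on a set of instants that occupies at most a fraction $\epsilon$ of any interval $(0,t)$. The other bounds have no exceptions. Here and below the constants depend only on $\gamma,\lambda,\delta,\nu,\epsilon$, and not on $t$, $v$ or $L$. The values of $c$ and $C$ may change from line to line. Since $G_2\leq2W$, the growth of $G_2$ in time is also fixed uniformly in $L$. In the growth regime $H_0^2<t<v^{-2}$, which is arbitrarily long at small $v$, we therefore have
\begin{equation}\label{exponents}
\beta=\beta^{\ast}=\tfrac12,\qquad \alpha_{loc}=\tfrac12,\qquad \alpha_q=1/q .
\end{equation}
The width levels off at a value of order $1/v$ after a time of order $v^{-2}$, whatever the size of the cell.

We begin with the upper bounds. Let $z(\zeta)$, with $\zeta=\xi+i\chi$, map the half plane $\chi<0$ conformally onto the oil, with $z-\zeta$ periodic and bounded. We write $\ln(dz/d\zeta)=r+i\theta$, so that $d\tau=e^rd\xi$ on the front. The function $\psi=y-\chi$ is bounded and harmonic. On the front it satisfies $\psi=y$ and $\partial_n\psi\,d\tau=dx-d\xi$. Green's identity and Eq.~(\ref{HS}) then give
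\begin{equation}\label{sum}
\frac L2\frac{dW^2}{dt}=\oint\psi\,\partial_n\phi\,d\tau
=\oint\phi\,(dx-d\xi)
=\rho L-\oint P\,d\xi-\gamma\oint\kappa\,d\xi+v\oint y\,d\xi ,
\end{equation}
where the integrals run over one period of the front.

None of the last three terms is positive. For the first, $P\geq0$. For the second, the Cauchy--Riemann equations give $\kappa=e^{-r}\partial_\xi\theta=\partial_\chi e^{-r}$, so that
\[
\oint\kappa\,d\xi=\iint\nabla^2e^{-r}\,d\xi\,d\chi=\iint e^{-r}|\nabla r|^2\,d\xi\,d\chi\geq0 .
\]
This sign is known from the theory of cells without disorder \cite{Alazard}. For the third, $\iint|\nabla\psi|^2=\oint y\,(dx-d\xi)=-\oint y\,d\xi$. Hence every pattern obeys the Washburn--type bound
\begin{equation}\label{Wash}
W^2\leq2\rho\,t .
\end{equation}

Next we balance energy against dissipation, in the spirit of the bounds of Otto and of Kohn and Otto on fingering and coarsening \cite{Otto}. Let ${\cal L}$ be the length of the front, so that $d{\cal L}/dt=-\oint\kappa u_n\,d\tau$. Equation (\ref{HS}) implies
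\begin{equation}\label{E}
E\equiv\gamma\Big(\frac{\cal L}{L}-1\Big)-\langle Ph\rangle+\frac v2W^2,\qquad
-\frac{dE}{dt}=\frac1L\oint\phi\,\partial_n\phi\,d\tau=\frac1L\iint|\nabla\phi|^2\equiv D .
\end{equation}
Thus $E\leq E(0)=0$. Since $\langle Ph\rangle=\langle(P-\frac12)h\rangle\leq W/2$, we find $W\leq1/v$. Together with (\ref{Wash}), this is the upper bound in (\ref{W}). Let $V\leq{\cal L}$ be the total variation of $h$, cliffs included. The same inequalities give
\begin{equation}\label{budget}
\frac VL\leq1+\frac{H}{\gamma},\qquad
\int_0^tD\,dt'=-E\leq\frac W2\leq H .
\end{equation}
The upper bound in (\ref{G}) follows from $G_q^q\leq V^{q-1}G_1$ and $G_1\leq lV/L$.

The lower bounds come from the active blocks. Since $|s|\leq1$, the integral of $\gamma\kappa\,dx$ over any interval is at most $2\gamma$ in modulus. Given a constant $\Pi_0$, we integrate the pressure condition over $I_+$ if $\Pi_0\leq P_0$, and over $I_-$ otherwise. This gives
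\begin{equation}\label{frustration}
\int_\Lambda|\Pi(x,h)-\Pi_0|\,dx\geq\delta\qquad\mbox{for every }\Pi_0 .
\end{equation}

We now estimate the dissipation that this pressure difference requires. Let $m$ be the infimum of $h$ in the block, $V_\Lambda$ its total variation there, and $D_\Lambda$ the integral of $|\nabla\phi|^2$ over the oil with $x\in\Lambda$. We define $g(x)=\int_{-\infty}^{h}(\partial_y\phi)^2dy$, so that $\int_\Lambda g\,dx\leq D_\Lambda$. Let $\bar\phi(x)$ be the mean of $\phi$ over $m-\lambda<y<m$, and $\phi_0$ the mean of $\bar\phi$ over $\Lambda$. We denote the norm of $L^2(\Lambda)$ by $\|\cdot\|$. The Schwarz inequality gives $|\phi(x,h)-\bar\phi(x)|^2\leq(V_\Lambda+\lambda)g(x)$. The Poincar\'e inequality on a square of side $\lambda$ gives $\|\bar\phi-\phi_0\|^2\leq\lambda D_\Lambda/\pi^2$. With $\Pi_0=\phi_0+vm$ we obtain
\begin{equation}\label{trace}
\|\phi(\cdot,h)-\phi_0\|\leq2\sqrt{(V_\Lambda+\lambda)D_\Lambda},\qquad
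\|\Pi(\cdot,h)-\Pi_0\|\leq2\sqrt{(V_\Lambda+\lambda)D_\Lambda}+\sqrt\lambda\,vV_\Lambda .
\end{equation}
On the line $y=m$ the same argument gives $\|\Pi(\cdot,m)-\Pi_0\|\leq2\sqrt{\lambda D_\Lambda}$.

By (\ref{budget}), for $H\geq1$ at least half of the active blocks have $V_\Lambda\leq CH$. We choose $c_1\leq1$ so small that $\lambda vV_\Lambda\leq\delta/2$ in these blocks whenever $vH\leq c_1$. Equations (\ref{frustration}) and (\ref{trace}) then force $D_\Lambda\geq c/H$. Summing over blocks, $D\geq c\,t^{-1/2}$ for $1\leq t\leq(c_1/v)^2$. We integrate this and use that $E$ never increases. At all times with $c_1H\geq1$,
\[
W\geq-2E\geq c\,(c_1H-1),
\]
which completes the proof of (\ref{W}).

To obtain the local exponents we must show that the front has cliffs of height of order $H$, and not merely steep slopes. We discard the instants at which $D>1/(\epsilon H)$. By (\ref{budget}), and since $H$ does not decrease, their measure in $(0,t)$ is at most $\epsilon H^2\leq\epsilon t$. At any other instant with $H\geq1$, at least half of the active blocks satisfy both
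\begin{equation}\label{good}
V_\Lambda\leq CH,\qquad D_\Lambda\leq C/H .
\end{equation}
We take one of these blocks. Since $vH\leq1$, Eq.~(\ref{trace}) gives $\|\Pi(\cdot,h)-\Pi_0\|\leq C$. From $\gamma s'=\Pi(\cdot,h)-P$ and $|\int_\Lambda s'dx|\leq2$ we get $|\Pi_0|\leq C$. Therefore
\begin{equation}\label{curv}
\|s'\|\leq C,\qquad T\equiv\int_\Lambda|s'|\,dx\leq C .
\end{equation}
Let $J$ be the sum of the heights of the cliffs inside the block. We claim that $J\geq cH$.

We fix $x$ inside a track and estimate the change of $\Pi(x,y)$ between $y=m$ and $y=h(x)$. Suppose that the level $m$ is reached to the right of $x$; the other case is symmetric. For $m<y<h(x)$, let $X(y)$ be the first abscissa to the right of $x$ at which the front comes down to the level $y$. The segment from $(x,y)$ to $(X(y),y)$ lies in the oil. As $X$ is monotonic, the range of $y$ splits into intervals of two kinds. In those of the first kind, $X$ stays on a cliff. Their total length is at most $J$, so together they change $\Pi(x,y)$ by at most $\sqrt{Jg(x)}+vJ$. In those of the second kind, $X$ stays inside one track. There are at most $\lambda$ of them.

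On any part $(y_1,y_2)$ of an interval of the second kind,
\begin{equation}\label{flank}
\Big|\int_{y_1}^{y_2}\kappa(X(y))\,dy\Big|\leq1+T .
\end{equation}
To see this, note that $-\kappa h'=(\cos\theta)'$. The integral is thus the change of $\cos\theta$ from $X(y_2)$ to $X(y_1)$, at most 1 in modulus, minus its changes across the gaps that $X$ skips. Each gap begins at a local minimum of $h$, where $\theta=0$. The change across it has modulus $1-\cos\theta\leq|s|$, evaluated at its end. This is at most the integral of $|s'|$ over the gap, and summing over gaps gives (\ref{flank}).

Now take a window of levels of length $M\geq1$ in such an interval. By (\ref{flank}), the mean of $\Pi(X(y),y)$ over the window is within $\gamma(1+T)/M$ of the constant value of $P$ on that track. The segments joining $x$ to $X(y)$ sweep an area at most $\lambda M$, so the mean of $\Pi(x,y)$ differs from that of $\Pi(X(y),y)$ by at most $\sqrt{\lambda D_\Lambda/M}$. Within the window, $\Pi(x,y)$ varies by at most $\sqrt{Mg(x)}+vM$. We place one window at each end of the interval. However long the interval is, the change of $\Pi(x,y)$ across it is then at most
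\begin{equation}\label{window}
2\Big[\frac{\gamma(1+T)}{M}+\sqrt{\lambda D_\Lambda/M}+\sqrt{Mg(x)}+vM\Big].
\end{equation}
For intervals shorter than $M$ the last two terms alone are a bound. A flank that is not pinned on an edge can therefore sustain almost no pressure drop.

We add the contributions of all intervals, integrate over $x$ using $\int_\Lambda\sqrt g\,dx\leq\sqrt{\lambda D_\Lambda}$, and include the estimate on the line $y=m$. With (\ref{frustration}), (\ref{good}), (\ref{curv}) and $v\leq1/H$, the result is
\begin{equation}\label{key}
\delta\leq C\Big[\frac1M+\Big(\frac{M+J}{H}\Big)^{1/2}+\frac{M+J}{H}\Big],
\end{equation}
where $C$ does not depend on $M$. We fix $M$ so that $C/M\leq\delta/2$. Then $M+J\geq cH$, which proves the claim for $H\geq H_0$.

The block has fewer than $\lambda$ interior edges, so one of them, $x_e$, carries a cliff of height at least $cH$. There $|s|=1$, and (\ref{curv}) gives $|s(x)-s(x_e)|\leq C|x-x_e|^{1/2}$. Hence $h$ is monotonic within a fixed distance $l_0\leq1$ of $x_e$. For $l<l_0$ and $x_e-l<x<x_e$ it follows that $|h(x+l)-h(x)|\geq cH$. There are at least $\nu L/2\lambda$ such blocks, so $G_q^q\geq(\nu/2\lambda)\,l\,(cH)^q$. This completes the proof of (\ref{G}).

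The same equations determine where the anomaly ends. Consider first weak contrast in a cell of given size, and let $R$ be the difference between the maximum and the minimum of $\int_0^x(P-\rho)\,dx'$. If $R>2\gamma$, the whole cell is an active block, with $P_0=\rho$ and with $I_\pm$ the two arcs between the extrema. Then (\ref{W}) and (\ref{G}) apply, with $\lambda=L$. If $R<2\gamma$, an integration by parts gives $\langle Ph\rangle\leq RV/2L$, and $E\leq0$ implies
\begin{equation}\label{weak}
V/L\leq(1-R/2\gamma)^{-1}
\end{equation}
for all $t$ and $v$. The mean slope then stays bounded even without injection. Thus $R=2\gamma$ is the sharp boundary for unlimited roughening as $v\to0$.

Consider next the saturated front at finite $v$. The functional $E$ is strongly convex, and has a unique minimizer among functions of bounded variation with zero mean. The minimizer satisfies $\gamma s'=vZ-P$, with $Z=h+\rho/v$. Inside a track $\gamma s''=vZ'$ has the sign of $s$, so $|s|$ can reach 1 only on an edge. It is therefore a stationary solution of (\ref{HS}), with constant $\phi$. Every solution that persists for all times tends to it in the mean square. Indeed, $D\to0$ along a sequence of times by (\ref{budget}). Along this sequence $\delta E/\delta h=-\phi(x,h)$ tends to a constant, by (\ref{trace}) applied to the whole cell. Strong convexity and the monotonicity of $E$ then give the convergence.

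The sign of the curvature at the extrema of $Z$ shows that $0\leq Z\leq1/v$. Consequently $vZ-1\leq\gamma\kappa\leq vZ$ everywhere, cliffs included. Take a point with $\theta>0$, and integrate $d(1-\cos\theta)=\kappa\,dZ$ along the front, backwards and forwards, to the nearest points with $\theta=0$. The two integrations give
\begin{equation}\label{angle}
1-\cos\theta\leq\frac{v}{2\gamma}\min\big[Z^2,(1/v-Z)^2\big]\leq\frac{1}{8\gamma v}\equiv\frac{v_c}{v},
\end{equation}
and the case $\theta<0$ is symmetric. In physical units,
\begin{equation}\label{vc}
v_c=\frac{K\Delta P^2}{8\gamma}=\frac{\sigma}{6\pi\mu}\Big(\frac{d}{b-d}\Big)^2 .
\end{equation}
For $v>v_c$ the slope of the saturated front is bounded uniformly over all patterns, and $\alpha_q=1$ for every $q$.

This threshold is sharp. Take a bare stripe next to a copper stripe, both of width $w$, and let $\ell=(\gamma/v)^{1/2}$. On the bare stripe $Z''\geq Z/\ell^2$, so that $vZ\leq{\rm sech}(w/2\ell)$ at its center. The quantity $\cos\theta+Z^2/2\ell^2$ is constant across the stripe. On the bare side of the common edge we thus have $(vZ)^2\leq v/4v_c+{\rm sech}^2(w/2\ell)$. The same bound holds for $(1-vZ)^2$ on the copper side. Whatever the rest of the pattern, the jump $j$ of $h$ at the edge obeys
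\begin{equation}\label{jump}
vj\geq1-\big[v/v_c+4\,{\rm sech}^2(w/2\ell)\big]^{1/2}.
\end{equation}
For any $v<v_c$ this is positive at large $w$, and such pairs of stripes have a positive density in a wide random cell. Since $G_q^q/l\to L^{-1}\sum|j|^q$ as $l\to0$ for $q>1$, we recover $\alpha_q=1/q$. The local roughness exponent of the saturated front therefore changes from $1/2$ to $1$ exactly at $v_c$. Functionals like $E$ also arise in signal recovery, where Fuchs, M\"uller and Tietz \cite{Fuchs} found a transition from smooth to discontinuous minimizers. Their criterion for a single step already contains the factor 8.

Finally, we compare these results with the published measurements, without adjusting any parameter. The values $\beta=0.50\pm0.04$ and $\alpha_{loc}=0.5\pm0.1$ of Ref.~\cite{S02} agree with (\ref{exponents}). The measured $\alpha_2,\alpha_4,\alpha_6\simeq0.6,\,0.3,\,0.2$ are near $1/2,\,1/4,\,1/6$. The saturation times, about 2000~s at $v=0.04$~mm/s \cite{S03} and 450~s at $0.08$~mm/s \cite{S02}, are in the ratio 4.4, where the $v^{-2}$ law gives 4.

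With $\sigma/\mu=415$~mm/s, $b=0.36$~mm and $d=0.06$~mm, Eq.~(\ref{vc}) gives $v_c=0.88$~mm/s. It gives $0.61$~mm/s if $K$ is evaluated over copper, and the tolerance in $d$ changes either value by 30\% or more. For a finite pattern $v_c$ is an upper bound. The observed threshold, defined by the vanishing of $\beta^{\ast}$, is about $0.52$~mm/s \cite{S03}. Estimating $R$ by the mean range of a Brownian bridge, $\Delta P\,[\pi\rho(1-\rho)aL/2]^{1/2}$, with $\rho=0.35$, $a=1.5$~mm and $L=190$~mm, we find $R=2\gamma$ at $b\simeq0.9$~mm. Experimentally the intrinsic anomaly is lost near $0.6$~mm, and $\beta^{\ast}$ becomes negligible beyond $0.75$~mm \cite{S03}.

The values $\beta^{\ast}=1/4$, $z=2$ and $\alpha=1$, in contrast, cannot be asymptotic exponents of Eq.~(\ref{HS}). The equality $\beta^{\ast}=\beta$ means $1/z=0$, and the saturated width does not grow with $L$. The linearized equations give $\beta=1/2$ and $\beta^{\ast}=1/6$ \cite{Pradas}, which suggests that $1/4$ is an effective value in the crossover from $1/6$ to $1/2$. This would explain why $\beta$ is robust while the measured $\beta^{\ast}$ rises from $0.10\pm0.04$ at $b=0.75$~mm to $0.52\pm0.04$ at $b=0.16$~mm \cite{S03}. It remains an interpretation, because our constants are not sharp enough to describe the crossover. Permeability contrast is outside the model. So is the pinch--off reported for narrow gaps without injection, in runs where an exponent $\beta\simeq0.65$ was measured \cite{S03}.

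In conclusion, intrinsic anomalous roughening and multiscaling follow from the nonlinear Hele--Shaw equations with columnar capillary disorder. The $t^{1/2}$ growth and the steps at the track edges, which earlier models took as input, have been derived, and they fix the exponents (\ref{exponents}) at every contrast. The anomalous region is limited by the conditions $R=2\gamma$ and $v=v_c$. The theory predicts that $\beta^{\ast}$ approaches $1/2$ in slower and longer runs at fixed gap, as long as the front remains single valued.

\end{document}
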